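\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\cF}{{\cal F}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\head}{\mathit{head}}
\newcommand{\gap}{\mathit{gap}}
\newcommand{\Far}{\mathit{Far}}

\begin{document}

\title{Optimal Top-$k$ Document Retrieval Made Elementary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Navarro and Nekrich showed that documents of total length $n$ over an alphabet
of size $\sigma$ can be indexed in $O(n)$ words so that the $k$ documents most
relevant to a pattern of length $p$ are listed, in order and online, in
$O(p/\log_\sigma n+k)$ time. We give a short, self-contained proof of their
theorem. Apart from suffix trees, its only tools are radix sort and universal
hashing. It uses no rank or range minimum structures, priority queues or
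universal tables, and it treats all values of $k$ alike.

We view the edges of the documents' suffix trees as arcs over a line, and a
query as asking for the heaviest arcs that enter an interval. Since query
intervals never cross, cutting the line into slabs leaves only two lists to
precompute per slab.
\end{abstract}

\section{Introduction}

In the \emph{top-$k$ document retrieval} problem we index a collection of
strings, called documents. A query gives a pattern $P$ of length $p$ and asks
for the $k$ most relevant documents that contain $P$, most relevant first.
Relevance may be the number of occurrences of $P$ in the document, the
proximity of its two closest occurrences, or a fixed rank of the document.

Muthukrishnan~\cite{Mut02} showed how to list all the documents containing $P$
in linear space and $O(1)$ time each, after an $O(p)$ time search. Hon, Shah
and Vitter~\cite{HSV09} reduced ranked retrieval to a problem about weighted
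pointers on a suffix tree, and obtained linear space and $O(p+k\log k)$ time.
Karpinski and Nekrich~\cite{KN11} reached $O(p+k)$ for fixed ranks. Navarro and
Nekrich did so for general measures~\cite{NN12}, and then lowered the time to
$O(p/\log_\sigma n+k)$~\cite{NN13}. Later work has addressed compressed
space~\cite{NN25} and the case of constant $k$~\cite{ZBT25}.

We know of two routes to the optimal bound. Navarro and Nekrich~\cite{NN13} map
the pointers to a grid, which they cut into stripes of $O(\log\log n)$
different widths. Each stripe holds a tree of weight classes, and each class
holds a wavelet tree and a range minimum structure. Answers are precomputed for
every small height and every run of stripes whose length is a power of two.
Stripes of polylogarithmic width need a second construction, which ends in
universal tables. Shah et al.~\cite{SSTV13,HSTV14} answer a query in $O(k)$
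time once the pattern has been located. They combine a path decomposition of
the suffix tree, interval stabbing, sorted range reporting~\cite{BFGL09}, and a
separate structure for small $k$.

\paragraph{Our Results.}
We give an elementary proof of the main theorem of Navarro and Nekrich. The
model is theirs: a RAM with $\Theta(\log n)$-bit words, in which a symbol fits
in $O(1)$ words and the pattern is given in packed form.

\begin{theorem}[\cite{NN13}, Theorem 1]\label{thm:main}
Consider documents of total length $n$ over the alphabet $[1,\sigma]$. Suppose
that the weight $w(S,d)$ of a string $S$ in a document $d$ is determined by $d$
and the set of positions of $d$ at which $S$ starts. There is an index of
$O(n)$ words that, for any pattern $P$ of length $p$, lists the documents $d$
containing $P$ by decreasing $w(P,d)$. For every $k\ge1$, the first $k$ of them
are listed within $O(p/\log_\sigma n+k)$ time, and $k$ need not be known in
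advance.
\end{theorem}

Ties are broken arbitrarily, and a request for $k$ items out of fewer than $k$
returns them all. As in Shah et al.~\cite{SSTV13}, the time after locating $P$
is $O(k)$.

We keep the outer plan of the earlier proofs~\cite{BFGL09,KN11,NN13}: cut a
line into slabs of doubly exponentially growing widths, let $k$ choose the
width, and merge the answers from two slabs with a precomputed list. Three
changes remove the machinery that this plan used to need.

\begin{enumerate}
\item Both ends of a pointer are placed on the line, and the pointer is stored
in the slabs of both. The precomputed list then depends only on the two slabs
where the query interval ends. There is no height parameter.
\item Query intervals do not cross, so two lists per slab suffice. Slabs no
longer have to be polylogarithmically wide to pay for their lists. Their width
goes down to a constant, and the small case disappears.
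\item Each width is only the $5/4$-th power of the previous one. A slab of
width $m$ may then take $O(m^{2/3}+k)$ time, which three rounds of sorting
achieve.
\end{enumerate}

The first change is related to an observation of Shah et al.~\cite{SSTV13}:
nearby suffix tree nodes are crossed by the same ``far'' pointers and differ in
only a few others. They exploit it by marking nodes of the tree. The other
borrowed ideas are credited where we use them.

Section~\ref{sec:frame} reduces Theorem~\ref{thm:main} to a problem about arcs
and shows how to locate the pattern. Section~\ref{sec:slab} solves the arc
problem for one slab, and Section~\ref{sec:opt} solves it in general.
Section~\ref{sec:concl} concludes.

\section{Top-$k$ Framework}\label{sec:frame}

We identify suffix tree~\cite{Wei73} nodes with strings and use no terminators.
The nodes of the suffix tree of a set of strings are the empty string, the
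suffixes of those strings, and the longest common prefixes of pairs of
suffixes. The parent of a node is the longest node that is a proper prefix of
it. The \emph{locus} of a substring $S$ is the shortest node that begins with
$S$. A node begins with $S$ if and only if it begins with the locus of $S$.

Let $T_d$ be the suffix tree of document $d$, and let $T$ be that of the whole
collection. Then $T_d$ has at most $2|d|$ edges, $T$ has $O(n)$ nodes, and
every node of $T_d$ is a node of $T$. We write $\loc(S)$ for the locus of $S$
in $T$. We assume $p\ge1$, since one stored list answers the empty pattern.

\paragraph{Geometric interpretation.}
For every document $d$ and every edge of $T_d$, from a parent $\alpha$ to a
child $\beta$, write down one copy of $\alpha$ and one copy of $\beta$. If there
are $N\le 2n$ edges in all, this gives $2N$ strings. Sort them
lexicographically, with a string preceding its extensions and equal strings in
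any order, and number the positions $1,\ldots,2N$. The edge becomes an
\emph{arc} $(y,x)$, where $y<x$ are the positions of its copies of $\alpha$ and
$\beta$. The arc has label $d$ and weight $w(\beta,d)$. We say that
\[
  (y,x) \text{ \emph{enters} the interval } [a,b]
  \quad\text{if}\quad y<a\le x\le b .
\]

For a nonempty substring $P$ of the collection, let $I(P)$ be the interval of
positions whose strings begin with $P$. All these strings are nodes of $T$, so
$I(P)=I(\loc(P))$. If $I(P)$ and $I(P')$ intersect, then one of $P$, $P'$ is a
prefix of the other. Hence these intervals form a \emph{laminar} family: any
two are nested or disjoint. The next lemma is the key lemma of Hon et
al.~\cite{HSV09}, restated for arcs.

\begin{lemma}\label{lem:arcs}
If $d$ contains $P$, then exactly one arc labeled $d$ enters $I(P)$, and its
weight is $w(P,d)$. Otherwise no arc labeled $d$ enters $I(P)$.
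\end{lemma}

\begin{proof}
Let $I(P)=[a,b]$, and let $(y,x)$ come from the edge $(\alpha,\beta)$ of $T_d$.
We have $x\in[a,b]$ exactly when $P$ is a prefix of $\beta$. In that case
$\alpha$ and $P$ are both prefixes of $\beta$. So either $\alpha$ begins with
$P$, and $y\ge a$, or $\alpha$ is a proper prefix of $P$, and $y<a$. Thus the
arc enters $I(P)$ if and only if $d$ contains $P$ and $\beta$ is the locus of
$P$ in $T_d$. For this $\beta$, a suffix of $d$ begins with $P$ if and only if
it begins with $\beta$. Therefore $w(\beta,d)=w(P,d)$.
\end{proof}

\paragraph{Locating the pattern.}
Navarro and Nekrich find $\loc(P)$ with the weak prefix search of Belazzougui
et al.~\cite{BBPV10}, which builds on Alstrup et al.~\cite{ABR01}. To be
self-contained, we prove what we need. The method is that of Belazzougui et
al., with parameters chosen so that ordinary two-level hashing~\cite{FKS84} is
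enough.

We use one fact, which follows by averaging over a universal family of hash
functions~\cite{CW79}. For any $m\ge1$ keys of $O(\log n)$ bits and any
$1\le s\le n^{O(1)}$, there is a function into $[1,s]$, stored in $O(1)$ words
and evaluated in $O(1)$ time, under which fewer than $m^2/s$ pairs of the keys
collide.

\begin{lemma}\label{lem:hash}
A map from $m\le n^{O(1)}$ keys of $O(\log n)$ bits to values of $v=O(\log n)$
bits can be stored in $O(n)$ words plus $O((m+m^2/n)\,v)$ bits, and evaluated in
$O(1)$ time. On other arguments the result is arbitrary.
\end{lemma}

\begin{proof}
Hash the keys into $n$ buckets with fewer than $m^2/n$ colliding pairs. A bucket
of $r\ge1$ keys gets its own function into $r^2$ cells, with no collision. The
cells store the values, and the keys are not stored. There are
$\sum r^2\le m+2m^2/n$ cells, packed in one array. Each bucket needs $O(1)$
words for its function and the address of its cells.
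\end{proof}

\begin{lemma}\label{lem:locus}
With $O(n)$ words we can find $\loc(P)$, or determine that $P$ does not occur,
in $O(1+p/\log_\sigma n)$ time.
\end{lemma}

\begin{proof}
Let $g=\lceil(\log_\sigma n)^{1/3}\rceil$ and $\ell=g^3$, so that $\ell$ symbols
fit in $O(1)$ words. We encode a nonempty substring $S$ by the triple
$(|S|,\,\loc(S[1..i]),\,S[i+1..|S|])$, where $i\ge0$ is the largest multiple of
$\ell$ smaller than $|S|$. This code has $O(\log n)$ bits and determines $S$.

Let $\head(S)$ be the shortest prefix of $S$ with the same locus as $S$, and let
$\gap(S)=|S|-|\head(S)|$. Call $S$ \emph{sampled} if, for some $e\in\{0,1,2\}$,
$g^e$ divides $|S|$ and $\gap(S)<g^{e+1}$. Among the strings with a given
locus, one is a head and at most $3g$ are sampled. We store two maps by
Lemma~\ref{lem:hash}, with codes as keys. The first sends each of the $O(ng)$
sampled strings to its gap, which has $O(g)$ bits. The second sends each of the
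$O(n)$ heads to its locus. The cells take $O(ng^2\cdot g+n\log n)=O(n\log n)$
bits.

Suppose that $P$ occurs. Consider the multiples of $\ell$ in $[0,p]$, together
with $p$ rounded down to a multiple of $g^2$, of $g$, and of $1$. These are at
most $p/\ell+4$ lengths. Any two consecutive ones, $j'<j$, satisfy $g^e\mid j$
and $j-j'\le g^{e+1}$ for some $e\in\{0,1,2\}$. We find the loci of the
prefixes of $P$ of these lengths in increasing order, starting at the root.

Let $u=\loc(P[1..j'])$ and $S=P[1..j]$. If $|u|\ge j$, then $\loc(S)=u$.
Otherwise $u$ is a proper prefix of $S$, so $|\head(S)|>|u|\ge j'$. Then
$\gap(S)<j-j'$, and $S$ is sampled. The first map gives $\gap(S)$, and hence
$\head(S)$, and the second gives $\loc(S)$. The codes of $S$ and $\head(S)$
involve only loci that we have already found, so the step takes $O(1)$ time.

For an arbitrary $P$ we run the same search, rejecting if $p>n$ or if a lookup
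returns an invalid length or node. Each node stores its length and a pointer to
one of its occurrences in the packed text. At the end we check, $\ell$ symbols
at a time, that the node found begins with $P$. This holds if and only if $P$
occurs.
\end{proof}

\paragraph{Answering queries.}
Every node $u$ of $T$ other than the root stores $I(u)$. Given $P$, we obtain
$I(P)$ by Lemma~\ref{lem:locus} and report the labels of the arcs that enter
it, heaviest first. By Lemma~\ref{lem:arcs}, Theorem~\ref{thm:main} follows
from the next result, which Sections~\ref{sec:slab} and~\ref{sec:opt} prove.

\begin{theorem}\label{thm:arcs}
Consider $N$ weighted arcs whose endpoints are distinct positions of $[1,2N]$,
and a laminar family $\cF$ of subintervals of $[1,2N]$. There is a structure of
$O(N)$ words that, given $[a,b]\in\cF$, reports the $k$ heaviest arcs entering
$[a,b]$ by decreasing weight in $O(k)$ time, online in $k$.
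\end{theorem}

From now on the weights are replaced by distinct ranks. A global array of
$O(N)$ words gives, for each position, the arc with that endpoint and its
weight.

\section{An $O(t^2+k)$ Time Data Structure}\label{sec:slab}

A \emph{slab} is an interval of positions, and the \emph{arcs of the slab} are
those with at least one endpoint in it. Such an arc can be named by the offset
of that endpoint within the slab, and recovered from this name through the
global array. The following layout is a form of sort-tile-recursive
packing~\cite{LLE97}.

\begin{lemma}\label{lem:slab}
Let $t\ge2$, and consider a slab of at most $t^3$ positions, with $m$ arcs.
Using $O(m\log t)$ bits plus $O(1)$ words besides the global array, we can
report the $k$ heaviest arcs of the slab that enter any given interval $[a,b]$,
by decreasing weight, in $O(t^2+k)$ time.
\end{lemma}

\begin{proof}
Number the $m\le t^3$ arcs $0,\ldots,m-1$ by decreasing weight, and store the
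name of each number. Then arrange the numbers as follows, allowing the last
piece of each cut to be shorter.
\begin{enumerate}
\item Cut the list, in weight order, into at most $t$ \emph{blocks} of $t^2$
arcs.
\item Sort each block by $x$ and cut it into at most $t$ \emph{runs} of $t$
arcs. For each run, record the two arcs with the smallest and the largest $x$.
These values of $x$ delimit the \emph{span} of the run.
\item Sort each run by increasing $y$.
\end{enumerate}
Everything is stored in packed arrays with $O(m)$ entries of $O(\log t)$ bits.

To find all the arcs of one block that enter $[a,b]$, we inspect each of its
runs. If the span is disjoint from $[a,b]$, we skip the run. If the span is
contained in $[a,b]$, the entering arcs are those with $y<a$. They form a
prefix of the run, which we read off. In the remaining case the span contains
$a$ or $b$, and we test all the arcs of the run. This case arises at most
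twice, because the spans within a block are disjoint. A block thus costs $O(t)$
time plus $O(1)$ per arc found.

We process whole blocks, heaviest first, until at least $k$ arcs have been
found or no block is left. We find fewer than $k+t^2$ arcs, including the $k$
heaviest, in $O(t^2+k)$ time. Their numbers have three digits in base $t$, so a
radix sort orders them within the same time. We report the first $k$.
\end{proof}

\section{An Optimal Time Data Structure}\label{sec:opt}

Lemma~\ref{lem:slab} is optimal when $k\ge t^2$. We therefore keep slabs for
several values of $t$, and precompute the contribution of the arcs that avoid
the two slabs at the ends of the query.

\subsection{Structure}

Let $t_0=2$ and $t_{j+1}=\lceil t_j^{5/4}\rceil$, and let $J$ be the first index
with $t_J^3\ge2N$. At \emph{level} $j$, for $0\le j\le J$, we cut $[1,2N]$ into
slabs of $t_j^3$ positions, the last one possibly shorter. Each slab gets the
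structure of Lemma~\ref{lem:slab} with $t=t_j$. Level $J$ has a single slab.

Fix a level and number its slabs from left to right. For $i\le i'$, let
$\Far(i,i')$ be the set of arcs $(y,x)$ such that $y$ lies in a slab before
$i$, and $x$ lies in a slab strictly between $i$ and $i'$. In particular,
$\Far(i,i)$ is empty.

\begin{lemma}\label{lem:far}
Let $a\le b$ lie in slabs $i$ and $i'$, respectively. The arcs that enter
$[a,b]$ and have no endpoint in slab $i$ or $i'$ are exactly those of
$\Far(i,i')$.
\end{lemma}

\begin{proof}
For $y$ outside slab $i$, the condition $y<a$ says that $y$ lies in an earlier
slab. For $x$ outside slabs $i$ and $i'$, the condition $a\le x\le b$ says that
$x$ lies in a slab strictly between them.
\end{proof}

Call a pair $(i,i')$ with $i<i'$ \emph{used} if some interval of $\cF$ starts in
slab $i$ and ends in slab $i'$, and call $i'-i$ its length. The next lemma is
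the usual way of counting noncrossing chords. It is the only place where we
need $\cF$ to be laminar.

\begin{lemma}\label{lem:pairs}
Every used pair $(i,i')$ is the longest used pair starting at $i$, or the
longest used pair ending at $i'$.
\end{lemma}

\begin{proof}
Otherwise there are used pairs $(h,i')$ and $(i,h')$ with $h<i<i'<h'$. They
come from intervals $[a_1,b_1]$ and $[a_2,b_2]$ of $\cF$ with
$a_1<a_2<b_1<b_2$, which are neither nested nor disjoint.
\end{proof}

At each level $j<J$, every slab stores the longest used pair that starts at it
and the longest used pair that ends at it, if they exist. With each such pair
$(i,i')$ it stores the $t_{j+1}^2$ heaviest arcs of $\Far(i,i')$ by decreasing
weight, at $O(1)$ words per arc. By Lemma~\ref{lem:pairs}, the list of any used
pair $(i,i')$ is found in $O(1)$ time by looking in slabs $i$ and $i'$.

\paragraph{Space.}
An arc belongs to at most two slabs per level, so the packed arrays of level
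$j$ take $O(N\log t_j)$ bits. Since $\log t_{j+1}\ge\frac54\log t_j$, we have
$\sum_{j\le J}\log t_j\le5\log t_J=O(\log 2N)$. All the packed arrays together
thus take $O(N)$ words.

A level $j<J$ has at most $4N/t_j^3$ slabs. The lists and other fields of each
take $O(t_{j+1}^2)=O(t_j^{5/2})$ words, so the level takes $O(N/\sqrt{t_j})$
words. As $t_j\ge2^{(5/4)^j}$, these terms add up to $O(N)$.

\subsection{Queries}

Let $[a,b]\in\cF$ and $k$ be given. We take the largest $j\le J$ with
$t_j^2\le k$, or $j=0$ if there is none. A linear scan finds it in $O(k)$ time.
Then $t_j^2=O(k)$, and $k<t_{j+1}^2$ unless $j=J$.

Let $a$ and $b$ lie in slabs $i$ and $i'$ of level $j$. Lemma~\ref{lem:slab}
gives the $k$ heaviest entering arcs of each of these slabs, in order, in
$O(t_j^2+k)=O(k)$ time. If $i<i'$, then $j<J$ and the pair $(i,i')$ is used. Its
stored list therefore begins with the $k$ heaviest arcs of $\Far(i,i')$.

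We now have at most three sorted lists of at most $k$ arcs each. By
Lemma~\ref{lem:far}, all these arcs enter $[a,b]$, and every entering arc
belongs to slab $i$, to slab $i'$, or to $\Far(i,i')$. Hence each of the $k$
heaviest entering arcs appears in one of the lists. We merge the lists, drop
repetitions, and report the first $k$ arcs, all in $O(k)$ time.

\subsection{Online Queries}

When $k$ is unknown we use the standard doubling technique; see,
e.g.,~\cite{BFGL09}. We ask for $1,2,4,\ldots$ arcs, report only the new ones
each time, and stop when an answer is shorter than requested. The weights are
distinct, so each answer extends the previous one. For some constant $c$ and
every $k$, the $k$-th arc is then available within $ck$ steps. If constant
worst-case delay is wanted, we buffer the arcs and release one every $c$ steps.
This proves Theorem~\ref{thm:arcs}, and with it Theorem~\ref{thm:main}.

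\section{Conclusions}\label{sec:concl}

Once the pattern is located, an optimal top-$k$ query amounts to scanning two
slabs, radix sorting what is found, and merging the results with one stored
list. We end with two matters that this proof does not address.

\paragraph{Construction time.}
Theorem~\ref{thm:main} makes no claim about preprocessing, and we have not
tried to optimize it. Given the weights, the index can clearly be built in
polynomial time. It would be good to have a near-linear construction as simple
as the query algorithm.

\paragraph{Other variants.}
Navarro and Nekrich~\cite{NN13} also give dynamic, space-reduced and
parameterized indexes, and their grid structure accepts arbitrary three-sided
ranges. We have not reproved those results. Whether arcs and laminar intervals
also simplify the three indexes is left open.

\end{document}
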